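\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{pf}{Proof}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\A{{\mathcal A}}
\def\D{{\mathcal D}}
\def\RHom{\RR{\rm Hom}}

\begin{document}
\title[A Short Proof of the Generalized Coxeter Presentation]{A Short Proof of the Generalized Coxeter Presentation for Weyl Groups of Orbifold Projective Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shiraishi, Takahashi and Wada presented the semi-direct product of a star-shaped Weyl group with its root lattice by generalized Coxeter relations. We give a short proof of their theorem. We take one conjugate of a single translation for each vertex of the star and observe that these elements generate a normal subgroup, which is then forced to be abelian. The lemma behind this observation also gives the corresponding theorem for Artin groups. Finally, we read off the relations among spherical twists from one projective resolution.
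\end{abstract}
\maketitle

\section{Introduction}

The aim of this note is to give a short and elementary proof of the presentation by generators and relations of the Weyl group attached to an orbifold projective line.

Elliptic root systems and their Weyl groups were introduced by K.~Saito \cite{saito}. Saito--Takebayashi \cite{st} presented the hyperbolic extension of an elliptic Weyl group by generalized Coxeter relations, and Yamada \cite{yamada} treated the corresponding Artin groups, building on van der Lek \cite{lek}. Shiraishi--Takahashi--Wada \cite{stw} extended these results to the root system $\widetilde R_A$ of an orbifold projective line of arbitrary type $A$. Its diagram $\widetilde T_A$ is a star $T_A$ whose center is doubled. Their main theorem \cite[Theorem~4.5]{stw} says that the group $W(\widetilde T_A)$ defined by the generalized Coxeter relations satisfies
\[
W(\widetilde T_A)\cong W(R_A)\ltimes K_0(R_A),
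\]
where $W(R_A)$ and $K_0(R_A)$ are the Weyl group and the root lattice of the star. The structure of the reflection groups involved has been studied further by Baumeister--Wegener--Yahiatene \cite{bwy} and Baumeister--Wegener \cite{bw}. In the elliptic case Ion--Sahi \cite{is} found a different presentation, in which the affine vertex is tripled.

The proof in \cite{stw} lifts the translations by the \emph{simple roots} to $W(\widetilde T_A)$ as nested commutators. It then checks on these lifts the relations of a second presentation of the semi-direct product. Most of the work lies in showing that the lifts commute: already the second edge of an arm takes a word calculation of more than a dozen steps, which has to be repeated along the arm.

Our proof, given in Section~\ref{sec:main}, differs in two ways. First, we lift another basis of the lattice, namely the sums of simple roots along the paths starting at the center. These lifts are conjugates of one element $\sigma$, and the identities we need pass from the first vertex of an arm to the others simply by conjugation. Second, we never compare two general lifts. They generate a normal subgroup in which $\sigma$ is central, so all of them are central in it. No second presentation is needed, and the only word calculations left are two lines of braid moves. The only result quoted in this proof is that $W(R_A)$ is a Coxeter group. Sections~\ref{sec:notation} and~\ref{sec:semi} fix the notation and identify the semi-direct product with a reflection group.

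The last two sections are not needed for the main theorem. They shorten the proofs of the two companion results of \cite{stw}. In Section~\ref{sec:artin} we identify the Artin group of $\widetilde T_A$ with van der Lek's extended Artin group. As in \cite{stw}, the interpretation of the latter as a fundamental group is quoted from \cite{lek}. In Section~\ref{sec:twist} we show that spherical twists satisfy the relations of this Artin group.

All three theorems are due to \cite{stw}, and only the proofs are offered as new. Some of the ingredients are familiar. The element $\sigma$ and the use of a normal subgroup of translations come from \cite{st,stw}. Along a single arm our lifts are the Jucys--Murphy elements of the braid group of type $B$ (cf.\ \cite{ak}), and Lemma~\ref{lem:key}~(iv) is a standard property of them. Deducing commutativity from the centrality of one conjugate is a common device for presenting wreath products.

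\section{Notations and terminologies}\label{sec:notation}

Throughout, $r\ge3$ and $A=(a_1,\dots,a_r)$ is a tuple of integers $a_i\ge 2$. We put $\chi_A:=2+\sum_{i=1}^r(1/a_i-1)$.

\subsection{The star}
The graph $T_A$ has the vertices $1$ and $(i,j)$, where $1\le i\le r$ and $1\le j\le a_i-1$. Its edges are those of the $r$ paths $1,(i,1),\dots,(i,a_i-1)$, called the {\it arms}.

The root lattice $K=K_0(R_A)$ is the free abelian group with basis $\{\alpha_v\}_{v\in T_A}$. It carries the symmetric form $I$ for which $I(\alpha_u,\alpha_v)$ is $2$ if $u=v$, is $-1$ if $u$ and $v$ are adjacent, and is $0$ otherwise. The Weyl group $W=W(R_A)\subset{\rm Aut}(K)$ is generated by the reflections $r_v(\lambda):=\lambda-I(\lambda,\alpha_v)\alpha_v$. We quote the following classical fact.

\begin{prop}[{\cite[Sections~5.3 and 5.4]{hum}}]\label{prop:cox}
The group $W$ is presented by the generators $r_v$, $v\in T_A$, and the Coxeter relations$:$ $r_v^2=1$, $r_ur_vr_u=r_vr_ur_v$ for adjacent $u,v$, and $r_ur_v=r_vr_u$ for non-adjacent $u,v$.\qed
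\end{prop}

In $W\ltimes K$ we write $\tau_\beta$ for $\beta\in K$, so that $w\tau_\beta w^{-1}=\tau_{w(\beta)}$. Note that $\alpha_1$ and the roots
\begin{equation}\label{eq:basis}
\beta_{i,j}:=r_{(i,j)}\cdots r_{(i,1)}(\alpha_1)=\alpha_1+\alpha_{(i,1)}+\dots+\alpha_{(i,j)},\qquad (i,j)\in T_A,
\end{equation}
form a basis of $K$. In particular, $W$ and $\tau_{\alpha_1}$ generate $W\ltimes K$.

\subsection{The star with doubled center}
Extend $I$ to $K\oplus\ZZ\delta$ by placing $\delta$ in the radical, and put $\alpha_{1^*}:=\alpha_1+\delta$. The diagram $\widetilde T_A$ has the vertices of $T_A$ and one more vertex $1^*$. Thus $I(\alpha_{1^*},\alpha_1)=2$, $I(\alpha_{1^*},\alpha_{(i,1)})=-1$, and $I(\alpha_{1^*},\alpha_{(i,j)})=0$ for $j\ge2$. This is the lattice of the root system $\widetilde R_A$ of \cite[Sections~2.6 and 2.7]{stw}. Its Weyl group $W(\widetilde R_A)$ is generated by the reflections $\widetilde r_v$ of $K\oplus\ZZ\delta$ in the roots $\alpha_v$, $v\in\widetilde T_A$.

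More generally, let $F\supset K_\RR$ be a real vector space with a symmetric form extending $I$. Let $W_F$ be the group generated by the reflections $\widetilde r_v$, $v\in\widetilde T_A$, acting on $F\oplus\RR\delta$, again with $\delta$ in the radical. For $F=K_\RR$ this is $W(\widetilde R_A)$. If $\chi_A=0$ and $F$ is non-degenerate of dimension ${\rm rank}\,K+1$, then $W_F$ is Saito's {\it hyperbolic extension} of the elliptic Weyl group $W(\widetilde R_A)$ for the marking $\RR\delta$ (see \cite{saito}).

\section{Weyl groups as semi-direct products}\label{sec:semi}

In this section we relate $W\ltimes K$ to the reflection groups above. The result is known (cf.\ \cite[Theorem~3.5]{stw} and \cite{bwy,bw}), and we include a proof for completeness.

\begin{prop}\label{prop:semi}
If $\chi_A\ne0$, then $W\ltimes K\cong W(\widetilde R_A)$. If $\chi_A=0$, then $W\ltimes K$ is isomorphic to the hyperbolic extension, and it is a non-split central extension of $W(\widetilde R_A)$ by $\ZZ$.
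\end{prop}
\begin{pf}
The reflections of $F$ in the $\alpha_v$, $v\in T_A$, satisfy the Coxeter relations, so $W$ acts on $F$. Let $W\ltimes K$ act on $F\oplus\RR\delta$ by fixing $\delta$ and setting
\[
\tau_\beta(\lambda):=\lambda-I(\lambda,\beta)\delta,\qquad\lambda\in F.
\]
Then $r_v$ acts as $\widetilde r_v$ and $r_1\tau_{\alpha_1}$ acts as $\widetilde r_{1^*}$, so the image of $W\ltimes K$ is $W_F$. If $w\tau_\beta$ acts trivially, then $w=1$, as we see modulo $\delta$. Hence the kernel is $\{\tau_\beta\mid I(F,\beta)=0\}$. It is trivial if $F$ is non-degenerate, and it is the central subgroup ${\rm rad}(I)\subset K$ if $F=K_\RR$.

It remains to find this radical. A vector $\sum m_v\alpha_v$ is orthogonal to all $\alpha_{(i,j)}$ if and only if each sequence $m_1,m_{(i,1)},\dots,m_{(i,a_i-1)},0$ is an arithmetic progression, that is, $m_{(i,j)}=(1-j/a_i)m_1$. Its product with $\alpha_1$ is then $\chi_Am_1$. So ${\rm rad}(I)$ is $0$ if $\chi_A\neq0$ and is infinite cyclic if $\chi_A=0$. In the latter case the extension does not split, since $W\ltimes K$ is generated by involutions and so has no quotient $\ZZ$.
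\qed
\end{pf}

\section{The generalized Coxeter presentation}\label{sec:main}

In this section we prove the main theorem.

\begin{defn}[{\cite[Definition~4.3]{stw}}]\label{def:W}
The group $W(\widetilde T_A)$ has the following presentation, in which $\sigma:=w_1w_{1^*}$.
\begin{description}
\item[Generators] $\{w_v\mid v\in\widetilde T_A\}$
\item[Relations]
\begin{gather}
w_v^2=1\quad\text{for all }v,\tag{\bf W0}\label{W0}\\
w_uw_v=w_vw_u\quad\text{if }I(\alpha_u,\alpha_v)=0,\tag{\bf W1.0}\label{W10}\\
w_uw_vw_u=w_vw_uw_v\quad\text{if }I(\alpha_u,\alpha_v)=-1,\tag{\bf W1.1}\label{W11}\\
w_{(i,1)}\sigma w_{(i,1)}\ \text{ commutes with }\ \sigma\quad\text{for all }i,\tag{\bf W2}\label{W2}\\
w_{(i,1)}\sigma w_{(i,1)}\sigma^{-1}\ \text{ commutes with }\ w_{(l,1)}\quad\text{for all }l\ne i.\tag{\bf W3}\label{W3}
\end{gather}
\end{description}
\end{defn}

\begin{thm}\label{main}
The assignment $w_v\mapsto r_v$ for $v\in T_A$, $w_{1^*}\mapsto r_1\tau_{\alpha_1}$ defines an isomorphism
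\[
\pi:W(\widetilde T_A)\longrightarrow W(R_A)\ltimes K_0(R_A).
\]
Consequently, $W(\widetilde T_A)$ is isomorphic to $W(\widetilde R_A)$ when $\chi_A\ne0$, and to its hyperbolic extension when $\chi_A=0$.
\end{thm}
\begin{pf}
The second sentence follows from the first by Proposition~\ref{prop:semi}.

We first check that $\pi$ is well defined. The element $r_1\tau_{\alpha_1}$ is an involution and commutes with $r_{(i,j)}$ for $j\ge2$. The element $c:=r_{(i,1)}r_1$ has order $3$ and $\alpha_1+c(\alpha_1)+c^2(\alpha_1)=0$, whence $(c\tau_{\alpha_1})^3=1$. This gives \eqref{W0}, \eqref{W10} and \eqref{W11}. Since $\sigma$ goes to $\tau_{\alpha_1}$, the relation \eqref{W2} says that two translations commute, and \eqref{W3} says that $r_{(l,1)}$ fixes $\alpha_{(i,1)}$.

Now define elements of $W(\widetilde T_A)$ by
\begin{equation}\label{eq:x}
x_{i,0}:=\sigma,\qquad x_{i,j}:=w_{(i,j)}\,x_{i,j-1}\,w_{(i,j)}\quad(1\le j\le a_i-1),
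\end{equation}
and let $L$ be the subgroup generated by all of them.

\begin{lem}\label{lem:key}
The following statements hold, and their proof does not use \eqref{W0}.
\begin{enumerate}
\item $x_{i,j}$ commutes with $\sigma$.
\item $x_{i,j}\sigma^{-1}$ commutes with $w_{(l,m)}$ for $l\ne i$.
\item $w_1(x_{i,j}\sigma^{-1})w_1=x_{i,j}$ for $j\ge1$.
\item $x_{i,j}$ commutes with $w_{(i,m)}$ unless $j\in\{m-1,m\}$.
\end{enumerate}
\end{lem}
\begin{pf}
Statements (i) and (ii) are trivial for $j=0$. For $j=1$, statement (i) is \eqref{W2}, and (ii) is \eqref{W3} if $m=1$ and follows from \eqref{W10} if $m\ge2$. For (iii) with $j=1$, put $s=w_1$, $t=w_{1^*}$ and $a=w_{(i,1)}$. By \eqref{W11},
\begin{equation}\label{eq:calc}
s(x_{i,1}\sigma^{-1})s=sas\cdot tat^{-1}=asa\cdot a^{-1}ta=x_{i,1}.
\end{equation}
For $j\ge2$ the element $w_{(i,j)}$ commutes with $w_1$, with $\sigma$, and with every $w_{(l,m)}$ such that $l\ne i$. So multiplying on both sides by $w_{(i,j)}$ carries (i), (ii) and (iii) from $j-1$ to $j$.

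Statement (iv) is clear from \eqref{W10} if $j\le m-2$. For $j=m+1$, put $a=w_{(i,m)}$, $b=w_{(i,m+1)}$ and $y=x_{i,m-1}$. Then $x_{i,m+1}=bayab$, and $b$ commutes with $y$ by the previous case. Hence
\[
a\cdot bayab=bab\,y\,ab=ba\,y\,bab=bayab\cdot a.
\]
The cases $j\ge m+2$ follow from this one by \eqref{eq:x} and \eqref{W10}.
\qed
\end{pf}

\begin{lem}\label{lem:L}
The subgroup $L$ is normal and abelian.
\end{lem}
\begin{pf}
The group $W(\widetilde T_A)$ is generated by $\sigma\in L$ and the involutions $w_v$, $v\in T_A$. So for normality it suffices to show that $w_vLw_v\subset L$ for these $v$. Conjugation by $w_1$ inverts $\sigma$, and by (iii) it sends $x_{i,j}$ to $x_{i,j}\sigma^{-1}$ for $j\ge1$. Conjugation by $w_{(l,m)}$ permutes $x_{l,0},\dots,x_{l,a_l-1}$ by \eqref{eq:x} and (iv), and by (ii) it fixes $x_{i,j}\sigma^{-1}$ for $i\ne l$. These elements together generate $L$. Thus $L$ is normal.

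The center of $L$ is then also normal in $W(\widetilde T_A)$. It contains $\sigma$ by (i), so it contains the conjugates $x_{i,j}$ of $\sigma$. Hence it is all of $L$.
\qed
\end{pf}

By \eqref{eq:basis}, $\pi$ sends the generators $\sigma$ and $x_{i,j}$ ($j\ge1$) of the abelian group $L$ to the basis $\alpha_1$, $\beta_{i,j}$ of $K$. So it maps $L$ isomorphically onto $K$. By Proposition~\ref{prop:cox} it maps $H:=\langle w_v\mid v\in T_A\rangle$ isomorphically onto $W$, with inverse $r_v\mapsto w_v$. Since $L$ is normal, $W(\widetilde T_A)=HL$. Therefore $\pi$ is bijective, and Theorem~\ref{main} is proved.
\qed
\end{pf}

\section{Artin groups}\label{sec:artin}

In this section we apply Lemma~\ref{lem:key} to the Artin group of $\widetilde T_A$.

\begin{defn}[{\cite[Definition~5.1]{stw}}]
The group $G(\widetilde T_A)$ is given by the presentation of Definition~\ref{def:W} with \eqref{W0} omitted. We write $g_v$ for its generators and $\rho:=g_1g_{1^*}$ in place of $\sigma$.
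\end{defn}

\begin{defn}[\cite{lek}]
The {\it extended Artin group} $E_A$ has the following presentation.
\begin{description}
\item[Generators] $\{h_v,\rho_v\mid v\in T_A\}$
\item[Relations]
\begin{subequations}
\begin{gather}
\rho_u\rho_v=\rho_v\rho_u\quad\text{for all }u,v,\label{E1}\\
h_uh_v=h_vh_u,\quad h_v\rho_u=\rho_uh_v\quad\text{if }I(\alpha_u,\alpha_v)=0,\label{E2}\\
h_uh_vh_u=h_vh_uh_v,\quad h_v\rho_uh_v=\rho_u\rho_v\quad\text{if }I(\alpha_u,\alpha_v)=-1.\label{E3}
\end{gather}
\end{subequations}
\end{description}
\end{defn}

Let $F=K_\RR$ if $\chi_A\ne0$. If $\chi_A=0$, let $F$ be the non-degenerate space used for the hyperbolic extension, so that the radical of $K$ also acts non-trivially in what follows. Consider the $z\in F_\CC$ such that ${\rm Im}\,z$ lies in the interior of the Tits cone and $I(z,\alpha)\notin\ZZ$ for all real roots $\alpha$. On this set $W$ acts linearly and $K$ acts by real translations. Van der Lek's theorem \cite{lek} states that the fundamental group $G(\widetilde R_A)$ of the quotient by $W\ltimes K$ is $E_A$. So the isomorphism $G(\widetilde T_A)\cong G(\widetilde R_A)$ of \cite[Section~5]{stw} amounts to the following.

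\begin{thm}\label{thm:artin}
The assignment $g_v\mapsto h_v$ for $v\in T_A$, $g_{1^*}\mapsto h_1^{-1}\rho_1$ defines an isomorphism $G(\widetilde T_A)\cong E_A$.
\end{thm}
\begin{pf}
In $E_A$ put $s=h_1$, $t=h_1^{-1}\rho_1$, $a=h_{(i,1)}$ and $x=a\rho_1a=\rho_1\rho_{(i,1)}$. The relations \eqref{W10}, \eqref{W2} and \eqref{W3} are immediate. By \eqref{E3} we have $s(x\rho_1^{-1})s=x$, which reads $sas\cdot tat^{-1}=asa\cdot a^{-1}ta$ as in \eqref{eq:calc}. Hence $tat=ata$, and the homomorphism is well defined.

For the inverse, define $x_{i,j}\in G(\widetilde T_A)$ by \eqref{eq:x}, so that Lemma~\ref{lem:key} applies. Write $(i,0):=1$ and $x_{i,-1}:=1$, and put
\[
p_{(i,j)}:=x_{i,j}x_{i,j-1}^{-1}\qquad(0\le j\le a_i-1).
\]
In particular $p_1=\rho$. We claim that the $g_v$ and $p_v$ satisfy the relations of $E_A$.

By (i) and (iv), $x_{i,j}$ commutes with $\rho$ and with $g_{(i,m)}$ for $m<j$, hence with $x_{i,m}$ for $m<j$. By (i) and (ii), both $x_{i,j}\rho^{-1}$ and $\rho$ commute with $x_{l,m}$ for $l\neq i$. This proves \eqref{E1}. It remains to check the relations between a generator $g_v$ and the $p_u$.

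For $v=1$, statement (iii) with $j=1$ is $g_1p_{(i,1)}g_1=p_{(i,1)}p_1$. Dividing (iii) for $j$ by (iii) for $j-1$ gives $g_1p_{(i,j)}g_1^{-1}=p_{(i,j)}$ for $j\ge2$.

For $v=(i,m)$, the element $g=g_v$ commutes with $p_{(l,j)}$ for $l\ne i$ and $j\ge1$ by (ii), and with $p_{(i,j)}$ for $|j-m|\ge2$ by (iv). For the neighbours of $v$, we obtain from \eqref{eq:x} and (iv) that
\begin{align*}
g\,p_{(i,m-1)}\,g&=x_{i,m}x_{i,m-2}^{-1}=p_{(i,m)}p_{(i,m-1)},\\
g\,p_{(i,m+1)}\,g&=x_{i,m+1}x_{i,m-1}^{-1}=p_{(i,m+1)}p_{(i,m)}.
\end{align*}

Thus $h_v\mapsto g_v$, $\rho_v\mapsto p_v$ defines a homomorphism. By \eqref{E3} the group $E_A$ is generated by $\rho_1$ and the $h_v$, while $G(\widetilde T_A)$ is generated by $\rho$ and the $g_v$, $v\in T_A$. The two homomorphisms exchange these generators, so they are mutually inverse.
\qed
\end{pf}

\section{Spherical twists}\label{sec:twist}

In this section $k$ is an algebraically closed field of characteristic zero, and $[\lambda_i^{(1)}:\lambda_i^{(2)}]$, $1\le i\le r$, are distinct points of $\PP^1(k)$. The {\it octopus} $\A$ of \cite{stw} is the algebra of the quiver with arrows $f_{i,j}:(i,j-1)\to(i,j)$ and $f_{i,1^*}:(i,1)\to1^*$, subject to the relations
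\[
\sum_{i=1}^r\lambda_i^{(\epsilon)}f_{i,1}f_{i,1^*}=0,\qquad\epsilon=1,2.
\]
We use left modules, so the projective cover $P_v$ of the simple module $S_v$ is spanned by the paths ending at $v$. Each arrow $u\to v$ contributes one dimension to ${\rm Ext}^1(S_v,S_u)$, and the only higher extension group between simple modules is ${\rm Ext}^2(S_{1^*},S_1)\cong k^2$. This agrees with the conventions of \cite[Section~6]{stw}.

Let $\check\D$ be the thick subcategory generated by the finite dimensional $\A$-modules in the derived category of the $2$-Calabi--Yau completion of $\A$. We quote two facts, as does \cite{stw}. First, $\check\D$ is $2$-Calabi--Yau, and for finite dimensional $\A$-modules $X$ and $Y$ there is a canonical isomorphism \cite[Lemma~4.4]{keller}
\begin{equation}\label{eq:keller}
\RHom_{\check\D}(X,Y)\cong\RHom_\A(X,Y)\oplus\RHom_\A(Y,X)^*[-2].
\end{equation}
In particular each $S_v$ is spherical. Second, the twist $T_S$ along a spherical object $S$ is an autoequivalence, and $T_S^{\pm1}T_{S'}T_S^{\mp1}\cong T_{T_S^{\pm1}S'}$ for spherical $S'$. The twists $T_S$ and $T_{S'}$ commute if ${\rm Hom}^\bullet(S,S')=0$, and they satisfy the braid relation if this space has total dimension one \cite[Section~2]{seidel}.

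\begin{thm}
The assignment $g_v\mapsto T_{S_v}$ defines a homomorphism from $G(\widetilde T_A)$ onto the subgroup of ${\rm Auteq}(\check\D)$ generated by the $T_{S_v}$.
\end{thm}
\begin{pf}
The relations \eqref{W10} and \eqref{W11} follow from the quoted facts. Put $s=T_{S_1}$, $t=T_{S_{1^*}}$, $b_i=T_{S_{(i,1)}}$ and $m_i=tb_it^{-1}$. Then $tb_i=b_im_i=m_it$, so
\[
b_i(st)b_i(st)=sb_i(sm_is)t,\qquad (st)b_i(st)b_i=sb_i(m_ism_i)t.
\]
Thus \eqref{W2} is the braid relation between $s$ and $m_i$; this reformulation appears in \cite[Section~2.1]{is}. Also $b_i(st)b_i(st)^{-1}=b_i\cdot sm_is^{-1}$, so \eqref{W3} says that $m_i$ commutes with $s^{-1}b_ls$ for $l\ne i$.

By the triangles defining $t$ and $s^{-1}$, the object $M_i:=tS_{(i,1)}$ is the non-split extension with top $S_{1^*}$ and socle $S_{(i,1)}$, and $s^{-1}S_{(l,1)}$ is the non-split extension with top $S_{(l,1)}$ and socle $S_1$, namely $P_{(l,1)}$. Hence $m_i=T_{M_i}$ and $s^{-1}b_ls=T_{P_{(l,1)}}$, while $s=T_{P_1}$.

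Eliminating $f_{i,1}f_{i,1^*}$ from the two relations of $\A$ leaves one relation. Its coefficients $c_l=\lambda_l^{(1)}\lambda_i^{(2)}-\lambda_l^{(2)}\lambda_i^{(1)}$ are non-zero for all $l\ne i$. This gives the projective resolution
\[
0\longrightarrow P_1\xrightarrow{\ (c_lf_{l,1})\ }\bigoplus_{l\ne i}P_{(l,1)}\longrightarrow P_{1^*}\longrightarrow M_i\longrightarrow0.
\]
Therefore $\RHom_\A(M_i,P_1)\cong k[-2]$, and for $l\ne i$ the complex $\RHom_\A(M_i,P_{(l,1)})$ is $k\xrightarrow{c_l}k$, which is acyclic. In the opposite direction both complexes vanish, since $M_i$ is zero at the vertices $1$ and $(l,1)$. By \eqref{eq:keller} and the second quoted fact, $m_i$ satisfies the braid relation with $s$ and commutes with $s^{-1}b_ls$, as required.
\qed
\end{pf}

\end{document}
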